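\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\def\aa{{\bf a}}
\def\zz{{\bf z}}
\def\XX{{\bf X}}
\def\one{{\bf 1}}
\def\Cox{\hfill \Box}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\H{{\mathbb H}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\B{{\mathcal B}}
\def\Var{{\rm Var}\,}
\def\Bin{{\rm Bin}}
\def\Arg{{\rm Arg}\,}
\def\Im{{\rm Im}\,}
\def\Re{{\rm Re}\,}

\begin{document}

\begin{titlepage}
\begin{center}
{\large \bf Weighted sums of strong Rayleigh variables are \\
Bernoulli sums up to a bounded error}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vfill

\noindent{\bf ABSTRACT:}
A random variable with a real-rooted generating polynomial is a sum of
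independent Bernoulli variables.  We prove that this representation
persists for weighted sums in any dimension, up to an error bounded by
an absolute constant.  If $(X_1, \ldots , X_d)$ has a real stable
generating polynomial and $a_1 , \ldots , a_d \in [0,1]$, then there is
a sum $Z$ of independent Bernoulli variables with
$|Z - \sum_j a_j X_j| \leq 7$ almost surely.  This settles both
questions of Ghosh, Liggett and Pemantle on stable multiplication.  The
same representation holds for linear statistics of Hermitian
determinantal processes and, after scaling, for every bounded variable
whose moment generating function has no zeros in a strip around the real
axis.  The range of the weights cannot be enlarged, and the analogous
statement for the joint law is false already when $d=2$.

\vfill
\end{titlepage}

\section{Introduction} \label{sec:intro}

Consider a random vector $\XX = (X_1 , \ldots , X_d)$ taking finitely
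many values, all with nonnegative integer coordinates.  Write $\H$ for
the open upper half plane.  We call $\XX$ {\em stable} when its
generating polynomial $f(\zz) = \E \, z_1^{X_1} \cdots z_d^{X_d}$ is real
stable, meaning that it does not vanish on $\H^d$.  Stable laws on
$\{0,1\}^d$ are the strong Rayleigh measures of Borcea, Br\"and\'en and
Liggett~\cite{BBL}.  Among them are weighted spanning tree measures,
Hermitian determinantal measures, and the laws of finite symmetric
exclusion processes started from product measures.

By a {\em Bernoulli sum} we mean an integer constant plus a sum of
finitely many independent Bernoulli variables.  A stable generating
polynomial in one variable splits into linear factors with nonnegative
coefficients, so the stable variables with $d=1$ are exactly the
nonnegative Bernoulli sums.  Their limit theorems and tail estimates can
therefore be read off from the classical theory of independent sums.

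For $d \geq 2$ this factorization is lost.  Ghosh, Liggett and
Pemantle~\cite{GLP} asked whether stability still forces the Gaussian
behavior that Soshnikov~\cite{Sos} had found for determinantal
processes, and proved a multivariate central limit theorem under a
growth condition on the variance.  Michelen and Sahasrabudhe~\cite{MS}
showed that it is enough for the variance to tend to infinity.  They did
so by proving that a zero-free sector of half-angle $\delta$ implies a
normal approximation with error $O(1/(\delta \sigma))$, where $\sigma^2$
is the variance.  Eremenko and Fryntov~\cite{EF} simplified and extended
that estimate.

The paper~\cite{GLP} also proposes a structural explanation, which these
results leave open: perhaps a weighted sum $\aa \cdot \XX$ is always
close to a Bernoulli sum.  It shows that $\lfloor X/k \rfloor$ is stable
whenever $X$ is, and ends with two questions.  Question~3 asks whether
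$2X/3$ always lies within $O(1)$ of a stable variable.  Question~4 asks
for a stable approximation to $\aa \cdot \XX$ with error $o(M^{1/3})$,
where $M$ bounds the coordinates of $\XX$.  Liggett returned to the
problem in his last manuscript~\cite{Lig}, where real-rootedness is
relaxed to weaker properties such as Hurwitz stability.  Tang and
Tang~\cite{TT} phrased it in terms of the distance
$$W_\infty (Y,Z) := \min \{ c : Y \mbox{ and } Z
   \mbox{ can be coupled so that } |Y-Z| \leq c \mbox{ a.s.} \} \, .$$
For $X \sim \Bin (3n , 1/2)$ they showed that several natural candidates
are at distance of order $n$ from $2X/3$, and asked whether even $o(n)$
is attainable~\cite[Open problem~4.6]{TT}.

Theorem~\ref{th:main} below gives the bound $7$, for every stable $\XX$
in every dimension and every $\aa \in [0,1]^d$.  Because the bound is
almost sure, it compares tails at every depth, out to the ends of the
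support.  As far as we know it is new even for independent summands.
Section~\ref{sec:ext} extends it to determinantal processes and to the
zero-free setting of~\cite{MS,EF}, and shows that it has no analogue for
joint laws.  Section~\ref{sec:mult} gives the Bernoulli parameters for
$2X/3$ explicitly and determines exactly which weights are possible.

\section{Main result} \label{sec:main}

\begin{thm} \label{th:main}
Let $\XX$ be a stable random vector in $\Z^d$ and let
$\aa \in [0,1]^d$.  There is a sum $Z$ of finitely many independent
Bernoulli variables such that
$$W_\infty (\aa \cdot \XX , Z) \leq 7 \, .$$
\end{thm}

Stability enters through a single analytic property.  For a bounded real
random variable $Y$ put $L_Y(t) := \E e^{tY}$, and let
$S := \{ t \in \C : |\Im t| < \pi \}$.  Say that $Y$ is of {\em Pick
type} if $L_Y$ has no zeros in $S$ and
\begin{equation} \label{eq:pick}
\Im \frac{L_Y'(t)}{L_Y(t)} \geq 0 \qquad \mbox{for } 0 < \Im t < \pi \, .
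\end{equation}
By the Cauchy--Riemann equations, \eqref{eq:pick} says that
$|L_Y(s + i\theta)|$ is nonincreasing in $\theta \in (0,\pi)$ for each
real $s$.  We write $\Lambda_Y$ for the analytic logarithm of $L_Y$ on
$S$ with $\Lambda_Y(0) = 0$.  Integer constants and Bernoulli variables
are of Pick type, and the property is preserved by independent sums.
The essential infimum and supremum of $Y$ are denoted by $\min Y$ and
$\max Y$.

\begin{thm} \label{th:pick}
If $Y$ is of Pick type, then $W_\infty (Y,Z) \leq 7$ for some Bernoulli
sum $Z$ with values in $[\min Y , \lceil \max Y \rceil]$.
\end{thm}

The argument has three steps.  Lemma~\ref{lem:stable} shows that
$\aa \cdot \XX$ is of Pick type.  For such a variable, $\E z^Y$ behaves
like a polynomial whose zeros have been smeared along the negative axis.
In Lemma~\ref{lem:round} we round the counting function of these zeros
to an integer-valued one.  This produces $Z$, and shows that $L_Y$ is an
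average of functions obtained from $L_Z$ by dividing by one Bernoulli
factor.  These quotients need not be transforms of positive measures,
and the identity holds only on $S$.  The last step
(Lemmas~\ref{lem:GV}--\ref{lem:couple}) deals with the first difficulty
by log-concavity of the law of $Z$, and with the second by using
band-limited test functions.

\begin{lem} \label{lem:stable}
Let $\XX$ be stable, let $\aa \in \R^d$, and set $a_0 := 0$.  If
$|a_j - a_k| \leq 1$ for all $0 \leq j,k \leq d$, then
$Y := \aa \cdot \XX$ is of Pick type.
\end{lem}

\noindent{\sc Proof:}
Let $F(z_0 , \ldots , z_d) := z_0^{\deg f} f(z_1/z_0 , \ldots , z_d/z_0)$.
The homogenization of a stable polynomial with nonnegative coefficients
is stable~\cite[Theorem~4.5]{BBL}.  Rotating all variables by a common
angle, we obtain the following.
\begin{itemize}
\item[$(*)$] $F(\zz) \neq 0$ if $z_0 , \ldots , z_d$ are nonzero and
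have arguments that differ pairwise by less than $\pi$.
\end{itemize}
Let $t = s + i\theta \in S$ and $z_j := e^{a_j t}$.  Then
$L_Y(t) = F(\zz)$, which is nonzero by $(*)$.  This much is the
observation behind~\cite[Lemma~2.2]{GLP}.

Now let $0 < \theta < \pi$ and put
$D_j := z_j \partial_j F(\zz) / F(\zz)$.  Fix a real number $u$, let
$J := \{ j : a_j > u \}$, and let $g(w)$ be the value of $F$ when each
$z_j$ with $j \in J$ is replaced by $w z_j$.  Suppose $w$ has argument
$-\varphi$, where $0 < \varphi < \pi$.  For $j \in J$ and $k \notin J$
the new arguments differ by $(a_j - a_k)\theta - \varphi$.  This lies in
$(-\pi , \pi)$, because $0 < (a_j - a_k) \theta < \pi$.  The other
differences are unchanged, so $g(w) \neq 0$ by $(*)$.  Thus every zero
$\omega$ of the polynomial $g$ has $\Im \omega \geq 0$.  Since
$g(1) \neq 0$,
$$\Im \sum_{j : \, a_j > u} D_j = \Im \frac{g'(1)}{g(1)}
   = \sum_{\omega} \Im \frac{1}{1 - \omega} \geq 0 \, .$$
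Let $a_-$ and $a_+$ be the least and greatest of $a_0 , \ldots , a_d$.
By Euler's identity $\sum_j D_j = \deg F$, so
$$\frac{L_Y'(t)}{L_Y(t)} = \sum_{j=0}^d a_j D_j
   = a_- \deg F + \int_{a_-}^{a_+} \sum_{j : \, a_j > u} D_j \, du \, ,$$
and~\eqref{eq:pick} follows.
$\Cox$

\medskip
Call $(Y,Z)$ an {\em interlaced pair} if $Y$ is bounded, $Z$ is a
Bernoulli sum, and there is a probability measure $\lambda$ on $[0,1]$
such that
\begin{equation} \label{eq:interlace}
L_Y(t) = L_Z(t) \int \frac{\lambda(dp)}{1 - p + p e^t}
   \qquad (t \in S) \, .
\end{equation}
This is a relation between the two laws only.  The name comes from the
partial fraction expansion of a ratio of polynomials with interlacing
roots.  Three properties follow directly from~\eqref{eq:interlace}.
\begin{itemize}
\item[(I1)] The pair $(-Y , 1-Z)$ is interlaced: replace $p$ by $1-p$.
\item[(I2)] Let $z > 0$, and let $\tilde Y$ and $\tilde Z$ have the laws
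of $Y$ and $Z$ {\em tilted by $z$}, that is, reweighted by $z^y$ and
normalized.  Then $(\tilde Y , \tilde Z)$ is interlaced: reweight
$\lambda$ by $1/(1-p+pz)$, normalize, and replace $p$ by $pz/(1-p+pz)$.
\item[(I3)] For $z \geq 1$ we have
$z^{-1} \E z^Z \leq \E z^Y \leq \E z^Z$.  In particular
$\max Y \leq \max Z$.
\end{itemize}

\begin{lem} \label{lem:round}
If $Y$ is of Pick type, there is a Bernoulli sum $Z$ with values in
$[\min Y , \lceil \max Y \rceil]$ such that $(Y,Z)$ is interlaced.
\end{lem}

\noindent{\sc Proof:}
We use the Nevanlinna representation in the following
form~\cite[Theorem~6.2]{SSV}.  If $\Phi$ is analytic on
$\C \setminus (-\infty , 0]$, nonnegative on $(0,\infty)$, and satisfies
$\Im \Phi \geq 0$ on $\H$, then
\begin{equation} \label{eq:nev}
\Phi(z) = c_0 + c_1 z + \int_{(0,\infty)} \frac{z}{z+r} \, \rho(dr)
\end{equation}
for some $c_0 , c_1 \geq 0$ and some positive measure $\rho$ with
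$\int (1+r)^{-1} \rho(dr) < \infty$.

On the real axis $\Lambda_Y'(s)$ is the mean of $Y$ tilted by $e^s$.  It
is nondecreasing, with limits $\min Y$ and $\max Y$.
So~\eqref{eq:nev} applies to $\Lambda_Y'(\log z) - \min Y$, with
$c_0 = c_1 = 0$ and with $\rho$ of total mass $\max Y - \min Y$.  Put
$N(r) := \min Y + \rho((0,r])$.  Then
\begin{equation} \label{eq:N}
\Lambda_Y(t) = \int_0^\infty N(r)
   \left( \frac{1}{1+r} - \frac{1}{e^t + r} \right) dr
   \qquad (t \in S) \, ,
\end{equation}
since both sides vanish at $0$ and, by Fubini's theorem, have the same
derivative.

The function $\lceil N \rceil$ is bounded, nondecreasing and
integer-valued.  Let $\ell$ be its limit at $0$ and let
$r_1 , \ldots , r_n > 0$ be its jump points, repeated according to the
size of the jump.  Define $Z$ to be $\ell$ plus a sum of independent
Bernoulli variables with means $1/(1+r_j)$.  Its values lie in the
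stated interval.  Because
$$\int_{r_0}^\infty \left( \frac{1}{1+r} - \frac{1}{z+r} \right) dr
   = \log \frac{z + r_0}{1 + r_0} \qquad (r_0 \geq 0) \, ,$$
the function $\Lambda_Z$ is given by~\eqref{eq:N} with $\lceil N \rceil$
in place of $N$.  Hence
$$\Psi(z) := z \, \frac{L_Y(\log z)}{L_Z(\log z)}
   = \exp \int_0^\infty \eta(r)
   \left( \frac{1}{1+r} - \frac{1}{z+r} \right) dr \, ,$$
where $\eta := 1 + N - \lceil N \rceil$ takes values in $[0,1]$.  For
$z \in \H$, the imaginary part of $-1/(z+r)$ is positive and has
integral $\Arg z$ over $r > 0$.  The exponent therefore has imaginary
part in $[0,\pi)$, and~\eqref{eq:nev} applies to $\Psi$ as well.  Divide
the resulting formula by $z$ and substitute $p = 1/(1+r)$, so that
$1/(z+r) = p/(1-p+pz)$.  This gives~\eqref{eq:interlace} for a positive
measure $\lambda$, with atoms $c_1$ at $0$ and $c_0$ at $1$.  Setting
$t=0$ shows that $\lambda$ has mass one.
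$\Cox$

\medskip
Let $\B$ be the class of continuous functions $h : \R \to \R$ with
$h(y) = O(y^{-2})$ at infinity and with Fourier transform
$\int h(y) e^{-i\theta y} dy$ supported in $[-\pi , \pi]$.  The
functions in the next lemma are those of Graham and Vaaler.  They are a
standard Tauberian tool, applied to tail probabilities for instance
in~\cite{Nak}.  We include the verification in our normalization.

\begin{lem}[\cite{GV}] \label{lem:GV}
For each $z > 1$ there are $h_+ , h_- \in \B$ such that
$h_+(y) \geq z^{-y} \one_{y \geq 0}$ and
$h_-(y) \leq z^{-y} \one_{y > 0}$ for all real $y$, and
$$\sum_{k \in \Z} \left( h_+(k) - z^{-k} \one_{k \geq 0} \right)
   = \frac{z}{1+z} \, , \qquad
  \sum_{k \in \Z} \left( z^{-k} \one_{k > 0} - h_-(k) \right)
   = \frac{1}{1+z} \, .$$
\end{lem}

\noindent{\sc Proof:}
Let $\tau := 2 \log z$ and define
$$A(x) := \sum_{n \geq 0} e^{-\tau n} \left( \frac{1}{(x-n)^2}
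   - \frac{\tau}{x-n} + \frac{\tau}{x} \right) ,$$
$$G(x) := \frac{\sin^2 \pi x}{\pi^2} \, A(x) \, , \qquad
  K(x) := \frac{\sin^2 \pi x}{\pi^2 x^2} \, .$$
The function $\kappa(v) := v / (1 - e^{-v})$ is increasing and satisfies
$\kappa(v) - \kappa(-v) = v$, so $0 \leq \kappa' \leq 1$.  Expanding
$\kappa$ in geometric series gives
\begin{align*}
\int_0^\infty \big( \kappa(\tau+v) - \kappa(\tau) \big) e^{vx} \, dv
   &= A(x) && (x < 0) \, , \\
\int_{-\infty}^\infty \kappa(\tau+v) e^{vx} \, dv
   &= \sum_{n \in \Z} \frac{e^{-\tau x}}{(x-n)^2}
    = \frac{\pi^2 e^{-\tau x}}{\sin^2 \pi x} && (-1 < x < 0) \, .
\end{align*}
The first identity shows that $0 \leq A(x) \leq x^{-2}$ for $x < 0$.
Subtracting the second from it,
$$A(x) - \frac{\pi^2 e^{-\tau x}}{\sin^2 \pi x} = \frac{\kappa(\tau)}{x}
   - \int_0^\infty \kappa(\tau - v) e^{-vx} \, dv \, .$$
This extends by analytic continuation to $x > 0$, where the right side
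equals $\int_0^\infty (\kappa(\tau) - \kappa(\tau-v)) e^{-vx} dv$ and so
lies in $[0 , x^{-2}]$.  As $G(0) = K(0) = 1$, we conclude that
$$e^{-\tau x} \one_{x \geq 0} \leq G(x)
   \leq e^{-\tau x} \one_{x > 0} + K(x) \qquad (x \in \R) \, .$$

The series for $G$ is an absolutely summable linear combination of
products of two translates of $\sin (\pi x)/(\pi x)$.  Each such product
has $L^1$ norm at most one and Fourier transform supported in
$[-2\pi , 2\pi]$.  Thus $h_+(y) := G(y/2)$ and
$h_-(y) := G(y/2) - K(y/2)$ belong to $\B$ and satisfy the required
inequalities.  The transforms of $G$ and $K$ are continuous, so they
vanish at $\pm 2\pi$, and Poisson summation gives
$$\sum_k G(k/2) = 2 \int G = 2 \sum_k G(k) = \frac{2}{1 - z^{-2}} \, ,
   \qquad \sum_k K(k/2) = 2 \, .$$
The two stated sums follow.
$\Cox$

\medskip
For the rest of this section $(Y,Z)$ is an interlaced pair and
$b_k := \P(Z = k)$.  The support of $Z$ is an interval of integers, on
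which $b_k^2 > b_{k-1} b_{k+1}$ by Newton's inequalities.

\begin{lem} \label{lem:tails}
Let $z > 1$, $w_k := b_k z^k$ and $w_* := \max_k w_k$.  For every
integer $m$,
\begin{equation} \label{eq:lower}
\P(Y > m-1) \geq \P(Z \geq m) - 2 z^{-m} w_* \, .
\end{equation}
If $w_m = w_*$, then also
\begin{equation} \label{eq:upper}
\P(Y \geq m) \leq \P(Z \geq m) + b_m \, .
\end{equation}
\end{lem}

\noindent{\sc Proof:}
For $p \in [0,1]$ put $q := 1-p$ and $\mu := \max (q , pz)$, and note
that $\mu \geq z/(1+z)$.  Define $u_k = u_k(p)$ by the finite sums
$$u_k := \begin{cases}
\mu^{-1} \sum_{j \geq 0} (-pz/q)^j \, w_{k-j} & \mbox{if } q \geq pz \, , \\[1ex]
\mu^{-1} \sum_{j \geq 0} (-q/(pz))^j \, w_{k+1+j} & \mbox{if } q < pz \, .
\end{cases}$$
In both cases
\begin{equation} \label{eq:rec}
q u_k + p z u_{k-1} = w_k \, .
\end{equation}
In each sum the signs alternate, and the absolute values of the terms
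form a log-concave, hence unimodal, sequence.  Such a sum is at most its
largest term in absolute value.  Indeed, cutting it just after the
largest term leaves two alternating sums with monotone terms; they have
opposite signs, and neither exceeds that term in absolute value.
Therefore
\begin{equation} \label{eq:ubound}
|u_k| \leq w_* / \mu \qquad \mbox{for all } k \, .
\end{equation}
If $w_m = w_*$, the terms defining $u_{m-1}$ are nonincreasing in
absolute value, so in that case $u_{m-1} \geq 0$.  For any $m$,
multiplying~\eqref{eq:rec} by $z^{-k}$ and summing over $k \geq m$ gives
\begin{equation} \label{eq:T}
\sum_{k \geq m} z^{-k} u_k = \P(Z \geq m) - p z^{1-m} u_{m-1} \, .
\end{equation}

We claim that
\begin{equation} \label{eq:quad}
\E \, z^Y h(Y) = \int \sum_{k \in \Z} h(k) u_k(p) \, \lambda(dp)
   \qquad \mbox{for all } h \in \B \, .
\end{equation}
Write $h(y) = \int g(\theta) e^{i\theta y} d\theta$, and suppose first
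that $g$ is supported in a compact subset of $(-\pi , \pi)$.  There
$q + pze^{i\theta}$ is bounded away from zero, uniformly in $p$.
By~\eqref{eq:interlace},
$$\E \, z^Y h(Y) = \int g(\theta) L_Y(\log z + i\theta) \, d\theta
   = \int \!\! \int g(\theta) \,
   \frac{\sum_k w_k e^{ik\theta}}{q + pze^{i\theta}} \, d\theta \,
   \lambda(dp) \, .$$
If $q \neq pz$, the sequence $(u_k)$ is absolutely summable, and
by~\eqref{eq:rec} the fraction equals $\sum_k u_k e^{ik\theta}$.  The
inner integral is then $\sum_k h(k) u_k$.  The same holds when $q = pz$,
as one sees by letting $p$ increase to $1/(1+z)$ and
using~\eqref{eq:ubound} for domination.  For general $h \in \B$, apply
what has been proved to $h(\delta y)$ and let $\delta \uparrow 1$.
Dominated convergence applies because $|u_k| \leq 2 w_*$ and
$h(y) = O(y^{-2})$.  This proves~\eqref{eq:quad}.

Suppose $w_m = w_*$ and take $h(y) := z^{-m} h_+(y-m)$, so that
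$z^y h(y) \geq \one_{y \geq m}$.  By Lemma~\ref{lem:GV},
\eqref{eq:ubound}, \eqref{eq:T} and $u_{m-1} \geq 0$,
$$\sum_k h(k) u_k \leq \sum_{k \geq m} z^{-k} u_k
   + z^{-m} \frac{z}{1+z} \frac{w_*}{\mu}
   \leq \P(Z \geq m) + z^{-m} w_* \, .$$
Since $z^{-m} w_* = b_m$, integrating over $p$ gives~\eqref{eq:upper}.

For arbitrary $m$ take $h(y) := z^{1-m} h_-(y-m+1)$, so that
$z^y h(y) \leq \one_{y > m-1}$.  In the same way,
$$\sum_k h(k) u_k \geq \sum_{k \geq m} z^{-k} u_k
   - \frac{z^{1-m}}{1+z} \frac{w_*}{\mu}
   \geq \P(Z \geq m)
   - z^{-m} w_* \left( \frac{pz}{\mu} + \frac{z}{(1+z)\mu} \right) .$$
Each term in the parentheses is at most one, which
gives~\eqref{eq:lower}.
$\Cox$

\begin{cor} \label{cor:outer}
If $j$ is a mode of $Z$ and $k$ is an integer, then
\begin{align}
\P(Y \geq k+1) &\leq \P(Z \geq k) \qquad \mbox{for } k \geq j \, ,
   \label{eq:right} \\
\P(Y \leq k-2) &\leq \P(Z \leq k) \qquad \mbox{for } k \leq j \, .
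   \label{eq:left}
\end{align}
\end{cor}

\noindent{\sc Proof:}
Let $k \geq j$.  If $b_{k+1} = 0$, the left side of~\eqref{eq:right}
vanishes by~(I3).  Otherwise $b_k / b_{k+1} \geq 1$, and we take $z$
slightly larger than this ratio.  By strict log-concavity
$w_{k+1} = w_*$, so~\eqref{eq:upper} gives
$$\P(Y \geq k+1) \leq \P(Z \geq k+1) + b_{k+1} \leq \P(Z \geq k) \, .$$
Inequality~\eqref{eq:left} is~\eqref{eq:right} for the pair
$(-Y , 1-Z)$, with $1-j$ and $1-k$ in place of $j$ and $k$.
$\Cox$

\medskip
The corollary says that the tails of $Y$ are not too heavy.  To see that
they are not too light, we must make up for the error term
in~\eqref{eq:lower}.  The corollary itself supplies the missing mass
when it is applied to a tilted pair.

\begin{lem} \label{lem:couple}
Every interlaced pair satisfies $W_\infty (Y,Z) \leq 7$.
\end{lem}

\noindent{\sc Proof:}
We show that for every integer $k$,
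\begin{equation} \label{eq:goal}
\P(Y > k-3) \geq \P(Z \geq k+4) \, .
\end{equation}
Let $j$ be the largest mode of $Z$.  If $k \leq j$,
then~\eqref{eq:goal} follows from~\eqref{eq:left}.  If $k > j$ and
$b_{k+1} = 0$, its right side is zero.  In the remaining case put
$z := b_k / b_{k+1} > 1$, so that $w_k = w_{k+1} = w_*$.  Let
$(\tilde Y , \tilde Z)$ be the pair tilted by $z$.  It is interlaced
by~(I2), and both $k$ and $k+1$ are modes of $\tilde Z$.  By
Corollary~\ref{cor:outer},
$$\P(|\tilde Y - k| < 3) \geq 1 - \P(\tilde Z \geq k+2)
   - \P(\tilde Z \leq k-1) = \frac{2 w_*}{\E z^Z} \, .$$
Undoing the tilt and using~(I3),
$$\P(k-3 < Y < k+3) \geq z^{-k-3} \, \E z^Y \, \P(|\tilde Y - k| < 3)
   \geq 2 z^{-k-4} w_* \, .$$
On the other hand, \eqref{eq:lower} with $m = k+4$ reads
$$\P(Y > k+3) \geq \P(Z \geq k+4) - 2 z^{-k-4} w_* \, .$$
Adding the last two inequalities proves~\eqref{eq:goal}.

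Because $Z$ is integer-valued, \eqref{eq:goal} implies that $Z$ is
stochastically dominated by $Y+7$.  The same statement for the pair
$(-Y , 1-Z)$ says that $Y$ is stochastically dominated by $Z+6$.  The
quantile coupling realizes both relations at once, and under it
$Z - 7 \leq Y \leq Z + 6$.
$\Cox$

\medskip
\noindent{\sc Proof of Theorems}~\ref{th:main}
{\sc and}~\ref{th:pick}:
Lemmas~\ref{lem:round} and~\ref{lem:couple} prove
Theorem~\ref{th:pick}.  By Lemma~\ref{lem:stable} it applies to
$Y = \aa \cdot \XX$ when $\aa \in [0,1]^d$.  Here
$Z \geq \min Y \geq 0$, so the constant term of $Z$ can be written as a
sum of Bernoulli variables of mean one.
$\Cox$

\medskip
We do not claim that $7$ is optimal.  The best constant is at least
$1/2$, since $\aa \cdot \XX$ may be identically $1/2$.

\begin{question}
Can one always arrange that
$Z \in \{ \lfloor \aa \cdot \XX \rfloor , \lceil \aa \cdot \XX \rceil \}$?
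\end{question}

\section{Extensions} \label{sec:ext}

\subsubsection*{Independent sums and determinantal processes}

\begin{cor} \label{cor:indep}
A sum of finitely many independent $[0,1]$-valued random variables is
within $W_\infty$-distance $7$ of a sum of independent Bernoulli
variables.
\end{cor}

\noindent{\sc Proof:}
By Theorem~\ref{th:pick} it is enough to check that one $[0,1]$-valued
variable $\xi$ is of Pick type.  For $t = s + i\theta \in S$, the number
$e^{-i\theta/2} L_\xi(t)$ has positive real part.  If $\xi'$ is an
independent copy of $\xi$ and $0 < \theta < \pi$, then
$$2 \, \Im \big( L_\xi'(t) \overline{L_\xi(t)} \big)
   = \E \left[ e^{s(\xi + \xi')} (\xi - \xi')
   \sin (\theta (\xi - \xi')) \right] \geq 0 \, ,$$
which is~\eqref{eq:pick}.
$\Cox$

\medskip
The number of points of a Hermitian determinantal process in a compact
set is a sum of independent Bernoulli variables~\cite[Theorem~7]{HKPV}.
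Up to a bounded error, the indicator of the set may be replaced by any
test function with values in $[0,1]$.

\begin{cor} \label{cor:dpp}
Let $\Pi$ be a determinantal point process on $\R^n$ with a Hermitian,
locally trace class kernel, and let $\phi : \R^n \to [0,1]$ be
measurable with compact support.  Then $Y := \sum_{x \in \Pi} \phi(x)$
is within $W_\infty$-distance $7$ of a sum of countably many independent
Bernoulli variables.
\end{cor}

\noindent{\sc Proof:}
Restrict the kernel to the support of $\phi$, and let
$\gamma_1 , \gamma_2 , \ldots$ be its eigenvalues, which are summable.
By~\cite[Theorem~7]{HKPV}, the restricted process is a mixture of
projection processes, in which the $k$th eigenfunction is kept
independently with probability $\gamma_k$.  It is therefore the total
variation limit of the processes $\Pi_m$ obtained by truncating the
kernel after $m$ eigenfunctions.  The counts of $\Pi_m$ in disjoint sets
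have generating polynomial $\det (I + \sum_j (z_j - 1) A_j)$ for some
positive semidefinite $m \times m$ matrices $A_j$, and this is
stable~\cite[Proposition~3.2]{BBL}.  Put
$Y_m := \sum_{x \in \Pi_m} \lfloor m \phi(x) \rfloor / m$.  Then
$Y_m \to Y$ in law, and Theorem~\ref{th:main} gives sums $Z_m$ of
independent Bernoulli variables with $|Y_m - Z_m| \leq 7$.

The means $\E Z_m$ are bounded.  Pass to a subsequence along which they
converge, $(Y_m , Z_m)$ converges in law to a pair $(Y,Z)$, and for each
$k$ the $k$th largest Bernoulli parameter of $Z_m$ converges.  That
parameter is $O(1/k)$ uniformly in $m$.  By the Poisson limit theorem,
$Z$ is a sum of countably many independent Bernoulli variables and an
independent Poisson variable of some mean $c \geq 0$.  Also
$|Y - Z| \leq 7$, so as $z \to \infty$,
$$c(z-1) \leq \log \E z^Z \leq 7 \log z
   + \sum_k \log (1 + \gamma_k (z-1)) = o(z) \, .$$
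Hence $c = 0$.
$\Cox$

\subsubsection*{Zero-free strips and sectors}

\begin{thm} \label{th:strip}
Let $Y$ be bounded, and suppose that $L_Y(t) \neq 0$ whenever
$|\Im t| < \delta$.  Then there is a Bernoulli sum $Z$ with
$$W_\infty \left( Y , \frac{2\pi}{\delta} Z \right)
   \leq \frac{14 \pi}{\delta} \, .$$
\end{thm}

\noindent{\sc Proof:}
Under these hypotheses $|L_Y(s + i\theta)|$ is nonincreasing in
$\theta \in [0 , \delta/2]$ for each real $s$.  This
is~\cite[Lemma~1]{EF}; the idea goes back to~\cite{MS}.  Thus
$\delta Y / (2\pi)$ is of Pick type, and Theorem~\ref{th:pick} applies.
$\Cox$

\medskip
For integer-valued $Y$ the hypothesis says that the generating function
has no zeros in the sector $|\Arg z| < \delta$, which is the setting
of~\cite[Theorem~1.4]{MS}.  Conversely, $L_{cZ}$ has no zeros in
$|\Im t| < \pi / c$ for any Bernoulli sum $Z$ and any $c>0$.  Up to
bounded perturbations, then, scaled Bernoulli sums are the only bounded
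variables with a zero-free strip of given width.

As an example, consider a random matching of a finite graph, chosen with
probability proportional to a product of positive edge weights.  By the
Heilmann--Lieb theorem~\cite{HL}, the generating polynomial of the set
of unmatched vertices does not vanish when all its variables have
positive real part.  If the vertices are given weights in $[-1,1]$,
Theorem~\ref{th:strip} applies with $\delta = \pi/2$ to the total weight
of the unmatched vertices.  That total is therefore within $28$ of four
times a Bernoulli sum, whatever the graph.

\subsubsection*{Tails and limit theorems}

Let $Y$ be of Pick type with variance $\sigma^2$, and let $Z$ be given
by Theorem~\ref{th:pick}.  The means of $Y$ and $Z$ differ by at most
$7$, and so do their standard deviations.  The classical Berry--Esseen
theorem for $Z$ then shows that $(Y - \E Y)/\sigma$ is within
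$O(1/\sigma)$ of a standard normal in Kolmogorov distance.  By
Lemma~\ref{lem:stable}, this covers $\aa \cdot \XX$ for every stable
$\XX$ and every $\aa \in [-1/2 , 1/2]^d$.  The ordinary Cram\'er--Wold
device now recovers the multivariate central limit theorems
of~\cite{GLP,MS}, along the route suggested in~\cite{GLP}.

The coupling also gives information that a normal approximation cannot.
For every real $x$,
$$\P(Z \geq x+7) \leq \P(Y \geq x) \leq \P(Z \geq x-7) \, ,$$
so upper and lower tail bounds for Bernoulli sums transfer to $Y$
however small the probabilities are.  For instance, Bernstein's
inequality becomes
$$\P(|Y - \E Y| \geq x + 14) \leq 2 \exp \left(
   - \frac{x^2}{2(\sigma+7)^2 + 2x/3} \right) \qquad (x > 0) \, .$$
Another consequence is that the tilted means $\Lambda_Y'(s)$, which are
the input to a saddle point calculation, determine every quantile of $Y$
to within a constant.

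\begin{cor} \label{cor:means}
If $Y_1$ and $Y_2$ are of Pick type and
$|\Lambda_{Y_1}'(s) - \Lambda_{Y_2}'(s)| \leq D$ for all real $s$, then
$W_\infty (Y_1 , Y_2) \leq D + 17$.
\end{cor}

\noindent{\sc Proof:}
Take interlaced pairs $(Y_1 , Z_1)$ and $(Y_2 , Z_2)$.
Differentiating~\eqref{eq:interlace} gives
$0 \leq \Lambda_{Z_j}' - \Lambda_{Y_j}' \leq 1$ on $\R$.  Put
$c := \lceil D \rceil + 2$ and $V := Z_2 + c$.  Then
$\Lambda_V' \geq \Lambda_{Z_1}' + 1$ on $\R$, and in particular
$\min V > \min Z_1$.  By Darroch's theorem~\cite{Dar}, every mode of a
Bernoulli sum differs from its mean by less than one.  Given $k$ and
$k+1$ in the support of $Z_1$, choose the tilt that makes both of them
modes.  Under this tilt $Z_1$ has mean greater than $k$, so $V$ has mean
greater than $k+1$ and its modes are at least $k+1$.  Hence
$\P(V = k) / \P(Z_1 = k)$ is nondecreasing on the support of $Z_1$, and
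$V$ stochastically dominates $Z_1$.  By symmetry
$W_\infty (Z_1 , Z_2) \leq c \leq D + 3$.  Now apply
Lemma~\ref{lem:couple} twice.
$\Cox$

\subsubsection*{Joint laws}

Theorem~\ref{th:main} treats one direction $\aa$ at a time.  One might
hope that $\XX$ itself is within bounded distance of a sum of
independent, uniformly bounded random vectors.  This fails in two
dimensions, and the necessary bound grows like a power of the degree.

\begin{thm} \label{th:joint}
For each integer $K \geq 1$ there is a stable vector $(X_1 , X_2)$, with
generating polynomial of degree $O(K^4)$, having the following property.
If $\xi_1 , \ldots , \xi_J$ are independent random vectors, each taking
values in a translate of $[0,K]^2$, then no coupling satisfies
$\| (X_1 , X_2) - \sum_j \xi_j \|_\infty \leq K$ almost surely.
\end{thm}

\noindent{\sc Proof:}
Let $n := 5K$ and $m := 6000 K^3$.  For a large number $R$ put
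$$P(x) := \prod_{l=0}^n (1 + e^{-2lR} x) \, , \qquad
  Q(x) := \prod_{l=0}^n (1 + e^{-(2l+1)R} x) \, .$$
For $x \in \H$, the argument of $P(x)/Q(x)$ is an alternating sum of a
decreasing sequence in $(0,\pi)$, so $P(x)/Q(x) \in \H$.  Thus
$P(x) + yQ(x)$ is stable.  Let $(X_1 , X_2)$ have generating polynomial
proportional to $(P(x) + yQ(x))^m$.  Then $X_2$ is binomial with $m$
trials and success probability tending to $1/3$ as $R \to \infty$, so
\begin{equation} \label{eq:var}
\Var X_2 \geq m/5
\end{equation}
for large $R$.  Moreover $R^{-1} \log \E e^{R(uX_1 + vX_2)}$ converges
uniformly to
$$G(u,v) := m \max \{ p(u) , q(u) + v \} \, ,$$
where $p(u) := \sum_{l=0}^n (u - 2l)_+$ and
$q(u) := \sum_{l=0}^n (u - 2l - 1)_+$.  For integers
$0 \leq k \leq 2n+1$ we have
$h(k) := p(k) - q(k) = \lceil k/2 \rceil$.  Write $H := n+1$, so that
$0 \leq h(k) \leq H$ and
\begin{equation} \label{eq:flat}
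G(k , h(k)) = G(k,0) = G(k,H) - m (H - h(k)) \, .
\end{equation}

Suppose that a coupling exists, and let
$g_j(u,v) := R^{-1} \log \E e^{R (u,v) \cdot \xi_j}$.  Provided $R$ was
chosen large enough in terms of $K$,
\begin{equation} \label{eq:close}
\Big| \sum_j g_j(u,v) - G(u,v) \Big| \leq K(u+v) + 1 \leq 6Kn
\end{equation}
on $[0 , 2n+1] \times [0,H]$.  Let $c_j$ and $c_j + d_j$ be the
essential infimum and supremum of the second coordinate of $\xi_j$.  By
independence, $|\sum_j c_j| \leq K$ and
$|\sum_j (c_j + d_j) - m| \leq K$.  Since
$c_j \leq \partial_v g_j \leq c_j + d_j$, the quantities
\begin{align*}
\alpha_j(k) &:= g_j(k , h(k)) - g_j(k,0) - c_j h(k) \, , \\
\beta_j(k) &:= g_j(k , h(k)) - g_j(k,H) + (c_j + d_j)(H - h(k))
\end{align*}
are nonnegative.  By~\eqref{eq:flat} and~\eqref{eq:close}, each of
$\sum_j \alpha_j(k)$ and $\sum_j \beta_j(k)$ is at most
$12Kn + KH \leq 14Kn$.  Hence the numbers
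$E_j := 2 \sum_{k=0}^{2n+1} (\alpha_j(k) + \beta_j(k))$ satisfy
$\sum_j E_j \leq 224 K n^2$.

Subtracting the two definitions gives
$$d_j h(k) = g_j(k,0) - g_j(k,H) + \alpha_j(k) - \beta_j(k)
   + (c_j + d_j) H \, .$$
Take centered second differences in $k$, and sum them over
$k = 2, 4, \ldots , 2n$.  The left side gives $n d_j$.  The function
$g_j(\cdot , 0)$ is convex and its slope varies by at most $K$, so it
contributes at most $K$.  The concave function $-g_j(\cdot , H)$
contributes at most zero, and $\alpha_j - \beta_j$ at most $E_j$.  Thus
$n d_j \leq K + E_j$.  Together with $d_j \leq K$ and
$\sum_j d_j \leq m + 2K$, this yields
$$\sum_j d_j^2 \leq \frac{K}{n} (m + 2K) + 224 K^2 n \, .$$
The second coordinate of $\sum_j \xi_j$ has variance at most
$\sum_j d_j^2 / 4$ and is within $K$ of $X_2$.  Therefore
$$\Var X_2 \leq \frac{1}{2} \sum_j d_j^2 + 2K^2
   \leq \frac{m}{10} + 563 K^3 < \frac{m}{5} \, ,$$
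contradicting~\eqref{eq:var}.
$\Cox$

\section{Approximate multiplication} \label{sec:mult}

We return to the two questions of~\cite{GLP}.  By
Theorem~\ref{th:main}, a stable variable can be multiplied by any
$a \in [0,1]$ with bounded error.  The construction is explicit.

\begin{pr}[stable multiplication by $a$] \label{pr:mult}
Let $X$ have generating polynomial proportional to
$\prod_{j=1}^M (x + \gamma_j)$ with all $\gamma_j > 0$, and let
$0 < a < 1$.  For each integer $k$ with $0 \leq k < aM$, let
$r_k \geq 0$ be the unique solution of
$$\sum_{j=1}^M \Arg (\gamma_j + r^a e^{i\pi a}) = k \pi \, .$$
If $Z$ is a sum of independent Bernoulli variables with means
$1/(1+r_k)$, then $W_\infty (aX , Z) \leq 7$.
\end{pr}

For example, when $X \sim \Bin (3n , 1/2)$ the equation is solved by the
law of sines.  We find that $2X/3$ is within $7$ of a sum of $2n$
independent Bernoulli variables with means
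$$p_k = \left[ 1 + \left( \frac{\sin \frac{k\pi}{3n}}
   {\sin \frac{(2n-k)\pi}{3n}} \right)^{3/2} \right]^{-1} ,
   \qquad 0 \leq k \leq 2n-1 \, .$$
This gives a bounded error where~\cite[Open problem~4.6]{TT} asks for
$o(n)$.

Question~4 of~\cite{GLP} is posed for an arbitrary positive vector
$\aa$.  The next result shows that the normalization
$\max_j a_j \leq 1$, which costs nothing in a limit theorem, is
necessary there.  It also settles the case of signed weights.

\begin{pr}[admissible weights] \label{pr:weights}
Let $\aa \in \R^d$ and $a_0 := 0$.  If $|a_j - a_k| \leq 1$ for all
$0 \leq j,k \leq d$, then $\aa \cdot \XX$ is within $7$ of a Bernoulli
sum for every stable $\XX$.  Otherwise there is $c > 0$ such that, for
all large $M$, some stable $\XX$ with values in $\{ 0 , \ldots , M \}^d$
has $W_\infty (\aa \cdot \XX , Z) \geq cM$ for every Bernoulli sum $Z$.
\end{pr}

The negative half comes from a dichotomy, which also shows that the Pick
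condition is forced by the problem.

\begin{thm} \label{th:dichotomy}
Let $Y$ be a bounded real random variable and let $T_n$ be a sum of $n$
independent copies of $Y$.  Let $\Delta_n$ be the infimum of
$W_\infty (T_n , Z)$ over all Bernoulli sums $Z$.  If $Y$ is of Pick
type, then $\Delta_n \leq 7$ for all $n$.  If it is not, then
$\liminf_n \Delta_n / n > 0$.
\end{thm}

\noindent{\sc Proof:}
The first assertion is Theorem~\ref{th:pick} applied to $T_n$.  For the
second, suppose that $W_\infty (T_n , Z_n) = o(n)$ along a subsequence.
Then $\Lambda_{Z_n}(s) / n \to \log L_Y(s)$ along it for every real $s$.
Both $\min Z_n$ and $\max Z_n$ are $O(n)$, hence so are the constant
term of $Z_n$ and the number of its nondegenerate summands.  Since
$\log (1 - p + p e^t)$ is continuous on $[0,1] \times S$, the functions
$\Lambda_{Z_n} / n$ are uniformly bounded on compact subsets of $S$.  By
Vitali's theorem they converge locally uniformly to an analytic function
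$\Lambda$, and $e^\Lambda = L_Y$ on $S$.  So $L_Y$ has no zeros in $S$,
and~\eqref{eq:pick} passes to the limit.  Thus $Y$ is of Pick type.
$\Cox$

\medskip
\noindent{\sc Proof of Proposition}~\ref{pr:mult}:
We identify the function $N$ in the proof of Lemma~\ref{lem:round} for
$Y = aX$.  By~\eqref{eq:N}, for $z \in \H$,
$$\sum_j \Arg (\gamma_j + z^a) = \Im \Lambda_Y(\log z)
   = \int_0^\infty N(r) \frac{\Im z}{|z+r|^2} \, dr \, .$$
The right side is a Poisson integral, and tends to $\pi N(r)$ as
$z \to -r$ whenever $N$ is continuous at $r$.  Since $N$ is monotone and
the boundary values of the left side are continuous,
$\pi N(r) = \sum_j \Arg (\gamma_j + r^a e^{i\pi a})$ for all $r > 0$.
Thus $N$ increases strictly from $0$ to $aM$, and $\lceil N(r) \rceil$
is the number of $k$ with $r_k < r$.  The variable constructed in
Lemma~\ref{lem:round} is therefore $Z$, and Lemma~\ref{lem:couple}
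applies.
$\Cox$

\medskip
\noindent{\sc Proof of Proposition}~\ref{pr:weights}:
The first assertion follows from Lemma~\ref{lem:stable} and
Theorem~\ref{th:pick}.  If $a_j - a_k > 1$, let $\XX$ have the stable
generating polynomial $((z_j + z_k)/2)^M$, where $z_0 := 1$.  Then
$\aa \cdot \XX$ is a sum of $M$ independent copies of a variable $Y$
uniform on $\{ a_j , a_k \}$.  The function $L_Y$ vanishes at
$i\pi / (a_j - a_k) \in S$, so $Y$ is not of Pick type.  Apply
Theorem~\ref{th:dichotomy}.
$\Cox$

\medskip
Theorem~\ref{th:joint} rules out approximating stable vectors by
independent sums.  It leaves open a vector form of the multiplication
problem.

\begin{question}
Let $\XX$ be a stable vector in $\Z^d$ and let $0 < a < 1$.  Is $a \XX$
within a distance depending only on $d$ of some stable vector?
\end{question}

\end{document}
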